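\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Aut}{\operatorname{Aut}}
\numberwithin{equation}{section}

\begin{document}
\title{The number of finite commutative semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Almost all finite commutative semigroups are shown to be $3$-nilpotent, both as multiplication tables and up to isomorphism, and an asymptotic formula for their number follows. Asymptotic formulas are also obtained for the exceptions, for the commutative semigroups with a nontrivial subgroup, and for the commutative monoids.
\end{abstract}

\maketitle

\section{Introduction and summary}

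In \cite{krs}, Kleitman, Rothschild and Spencer single out a simple way of producing a great many semigroups. Split a set into two parts $A$ and $Z$, pick $\theta\in Z$, let the product of two elements of $A$ be an arbitrary element of $Z$, and let every other product be $\theta$. All products of three elements are then equal, so the associative law holds. A semigroup $S$ with $|S^3|=1$ is called {\em $3$-nilpotent}, and the assertion of \cite{krs} is that almost all finite semigroups are of this kind. The argument there is given in outline, and Distler and Mitchell \cite{dm} describe the statement as folklore.

When the table on $A$ is symmetric, the construction gives commutative semigroups, which are counted exactly in \cite{dm}. The total number of commutative semigroups is known for small orders, chiefly through Grillet's computations \cite{g95,g96,g03}. Up to isomorphism, there are $11\,545\,843$ of order $9$ and $3\,518\,930\,337$ of order $10$. Whether the $3$-nilpotent ones account for almost all of them is a separate question from that of \cite{krs}. The commutative semigroups form a vanishing proportion of all semigroups, so no statement about almost all semigroups bears on it. We know of no earlier asymptotic formula for their number.

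Here we answer this question. Let $C(n)$ be the number of commutative semigroups on a fixed set of $n$ elements, and let $N(n)$ be the number of those which are $3$-nilpotent. We prove that
$$
C(n)\sim N(n)\sim \sum_{m=1}^{n}\binom{n}{m}\,m^{1+\binom{n-m+1}{2}},
$$
and that the number of isomorphism classes is asymptotic to $C(n)/n!$. We also determine how the remaining commutative semigroups are distributed. Write $\nu(n)$ for the number of isomorphism classes of $3$-nilpotent commutative semigroups of order $n$, so that $\nu(n)\sim N(n)/n!$. Among the isomorphism classes of commutative semigroups of order $n$,
\begin{itemize}
\item $(1+o(1))\,n\,\nu(n-1)$ are not $3$-nilpotent,
\item $(2+o(1))\,(\log n)\,\nu(n-1)$ are not nilpotent,
\item $(2+o(1))\,\nu(n-1)$ contain a nontrivial group,
\item $(1+o(1))\,\nu(n-1)$ are monoids.
\end{itemize}
Since $\nu(n-1)/\nu(n)=n^{-(1+o(1))n}$, all these families are very small. In each of them we identify the structure of almost all members.

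Commutativity creates two difficulties. First, the usual way of saving information is to record only the rows of a generating set. If $m$ elements are not generators, this omits only $\binom{m+1}{2}$ entries of a symmetric table, whereas about $mn$ must be omitted to match the construction above. Second, the proportion of exceptions is larger than $1/n!$, so the result up to isomorphism does not follow from the count of tables.

Section \ref{s2} collects the estimates for $3$-nilpotent semigroups. In Section \ref{s3} we overcome the first difficulty. We show that, once about $\sqrt n$ suitable rows and some short lists are known, any commutative semigroup is determined by a symmetric table on some $n-m$ elements with about $m$ possible values for each entry. Revealing a small, greedily chosen part of a structure is an idea that goes back to Kleitman and Winston \cite{kw}. Ashford and Riordan \cite{ar} applied it to the rows of a multiplication table in order to count racks.

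In Section \ref{s4} we introduce the {\em defect} of a commutative semigroup, which vanishes exactly in the $3$-nilpotent case, and we use associativity to bound the number of semigroups of defect at least two. Those of defect one are classified and counted in Section \ref{s5}. Section \ref{s6} combines these results by an induction on the order, in the manner of Kleitman and Rothschild \cite{kr}, and deals with automorphisms. For earlier work on automorphisms of $3$-nilpotent semigroups see \cite{dm,g15}, and on the number of monoids see \cite{koubek}. The proofs below use no result from the works cited.

\section{The $3$-nilpotent commutative semigroups}\label{s2}

From now on all semigroups are commutative. A {\em semigroup of order $n$} is a commutative and associative multiplication on a fixed set of $n$ elements, so isomorphic semigroups are counted separately unless we say otherwise. The {\em row} of an element $c$ of a semigroup $S$ is the map $\lambda_c:S\to S$, $x\mapsto cx$. Logarithms are natural, estimates are meant for large $n$, and $e^{O(n)}$ stands for a quantity at most $e^{Kn}$ with $K$ an absolute constant.

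A set of $a$ elements has $q(a)=a(a+1)/2$ unordered pairs, repetition allowed. Put
$$
t(n)=\max_{1\leq m\leq n} m^{q(n-m)},\qquad t(0)=1.
$$
This function is nondecreasing.

\begin{lemma}\label{num}
$(i)$ $\log t(n)=\frac{n^2}{2}\big(\log n-\log\log n-\log 2-1+o(1)\big)$.

$(ii)$ For each $\varepsilon>0$ there is $c>0$ such that $m^{q(n-m)}\leq t(n)e^{-cn^2}$ whenever $n$ is large, $1\leq m\leq n$ and $|2m(\log n)/n-1|\geq\varepsilon$.

$(iii)$ $t(n)/t(n-1)=n^{(1+o(1))n}$.

$(iv)$ If $n$ is large, then $t(n-j)\leq t(n)\,n^{-jn/3}$ for $0\leq j\leq n$.
\end{lemma}

\begin{proof}
Let $f(x)=\frac12(n-x)^2\log x$ on $[1,n]$, so that $\log m^{q(n-m)}=f(m)+O(n\log n)$. We have
$$
f'(x)=(n-x)\Big(\frac{n-x}{2x}-\log x\Big),
$$
and the second factor is decreasing. Hence $f$ first increases and then decreases. Uniformly for $\beta$ in a compact subset of $(0,\infty)$,
$$
f\Big(\frac{\beta n}{2\log n}\Big)=\frac{n^2}{2}\big(\log n-\log\log n-\log 2+\log\beta-\beta+o(1)\big).
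$$
As $\log\beta-\beta$ has its only maximum at $\beta=1$, this gives $(i)$ and $(ii)$.

Let $m_1$ and $m_2$ attain the maxima defining $t(n-1)$ and $t(n)$. Since $q(a)-q(a-1)=a$,
\begin{equation}\label{ratio}
m_1^{\,n-m_1}\leq t(n)/t(n-1)\leq m_2^{\,n-m_2}.
\end{equation}
By $(ii)$, both $m_1$ and $m_2$ are asymptotic to $n/(2\log n)$, and $(iii)$ follows.

For $j\leq n/2$, part $(iv)$ follows from $(iii)$, which gives $t(k)/t(k-1)\geq n^{n/3}$ for $n/2<k\leq n$. For $j>n/2$, use $t(n-j)\leq n^{q(n-j)}$, $t(n)=n^{n^2/2-o(n^2)}$ and $n^2/2-q(n-j)\geq jn/2-n$.
\end{proof}

Define
$$
T(n)=\sum_{m=1}^n\binom nm\, m^{1+q(n-m)},\qquad\text{so that}\qquad t(n)\leq T(n)\leq n2^n\,t(n).
$$

\begin{proposition}\label{nil}
$N(n)\leq T(n)$ and $N(n)\sim T(n)$.
\end{proposition}

\begin{proof}
The number $T(n)$ counts the choices of a set $Z$, an element $\theta\in Z$, and a symmetric table with values in $Z$ on the complement of $Z$. Each choice defines a $3$-nilpotent semigroup, and every $3$-nilpotent $S$ arises in this way with $Z=S^2$. If the table takes all values in $Z$, the choice is recovered from the semigroup. By Lemma \ref{num}$(ii)$, we need only consider $m=|Z|$ between $n/(3\log n)$ and $n/\log n$. For such $m$, the proportion of tables missing a value is at most $m\exp(-q(n-m)/m)=o(1)$.
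\end{proof}

\section{Codes for commutative semigroups}\label{s3}

In this section and the next we put
$$
s=\lceil n^{1/2}\rceil,\qquad d=\lceil n^{3/5}\rceil .
$$
For subsets $X$ and $G$ of a semigroup $S$, say that $G$ {\em spans $S$ over $X$} if every element of $S$ has the form $x_1\cdots x_k\,g$ with $k\geq0$, $x_i\in X$ and $g\in G$.

\begin{lemma}\label{code}
Any semigroup $S$ of order $n$ has a subset $X$ with $|X|\leq s$, a subset $G$ spanning $S$ over $X$, and subsets $Y_c\subseteq G$ with $|Y_c|\leq 2s$, one for each $c\in S$, such that
\begin{equation}\label{values}
cg\in (S\setminus G)\cup Y_c\cup\{g\}\qquad (c\in S,\ g\in G).
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma(X)$ be the least size of a set spanning $S$ over $X$. Start with $X=\emptyset$, for which $\gamma(X)=n$, and keep adding an element to $X$ as long as this lowers $\gamma$ by at least $s$. After at most $s$ steps we reach a set $X$ such that
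$$
\gamma(X\cup\{c\})>\gamma(X)-s\qquad\text{for all }c\in S.
$$
Let $G$ span $S$ over $X$ with $|G|=\gamma(X)$, and define
$$
Y_c=\{cg\mid g\in G,\ cg\in G,\ cg\neq g\}.
$$
Then \eqref{values} holds, and it remains to bound $|Y_c|$.

For each $y\in Y_c$ choose $\pi(y)\in G\setminus\{y\}$ with $c\,\pi(y)=y$. The map $\pi$ is injective. Hence the sequence $y,\pi(y),\pi^2(y),\dots$ either leaves $Y_c$ or returns to $y$ along a cycle of length at least two. Remove one point of each such cycle from $Y_c$, and call the remaining set $Y'$. Then $|Y'|\geq|Y_c|/2$, and each element of $Y'$ equals $c^kg$ for some $k\geq1$ and $g\in G\setminus Y'$. Thus $G\setminus Y'$ spans $S$ over $X\cup\{c\}$, which forces $|Y'|<s$.
\end{proof}

A {\em code} of $S$ consists of sets $X$, $G$, $Y_c$ as in Lemma \ref{code}, together with the rows of the elements of $X$. The corresponding {\em block} is the restriction of the multiplication to $G\times G$.

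The code and the block determine $S$. Indeed, the code lets us write any two elements as $\phi(g)$ and $\psi(h)$, where $g,h\in G$ and $\phi,\psi$ are composites of rows of elements of $X$, and their product is $\phi\psi(gh)$. The number of possible codes is at most
\begin{equation}\label{ncodes}
4^n\,n^{sn}\,(n+1)^{2sn}=\exp\big(O(n^{3/2}\log n)\big).
\end{equation}

Given a code, write
$$
M=S\setminus G,\qquad m=|M|,\qquad m'=m+2s+1.
$$
By \eqref{values}, each of the $q(n-m)$ entries of the block has at most $m'$ possible values. If $m'\leq n$, the number of blocks is therefore at most
\begin{equation}\label{nblocks}
(m')^{q(n-m)}\leq (m')^{q(n-m')}\,n^{(2s+1)n}\leq t(n)\exp\big(O(n^{3/2}\log n)\big).
\end{equation}

This bound is close enough to the truth to show that the block usually behaves like a random table. Call $g\in G$ {\em rich} if $|gG\cap M|\geq m/2$. Call $S$ {\em typical} if it has a code for which the following hold.
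\begin{itemize}
\item[(T1)] $n/(3\log n)\leq m\leq n/\log n$.
\item[(T2)] If $c\in S$ and $|cG|\leq|G|-n/\log n$, then some fibre of $\lambda_c$ contains more than $m-d$ elements of $M$.
\item[(T3)] All but at most $d$ elements of $G$ are rich.
\item[(T4)] Every automorphism of $S$ moves at most $3n/\log n$ elements.
\end{itemize}

\begin{proposition}\label{typical}
At most $t(n)\exp(-n^{1.55})$ semigroups of order $n$ are not typical.
\end{proposition}

\begin{proof}
By Lemma \ref{code} and \eqref{ncodes}, it suffices to fix a code and to show that at most $t(n)\exp(-n^{1.6}/5)$ blocks give a semigroup violating one of the conditions.

{\em Part 1.} Suppose that (T1) fails. If $m'>n$, then $|G|\leq2s$ and there are at most $n^{q(2s)}$ blocks. Otherwise Lemma \ref{num}$(ii)$ applies to $m'$, and the right-hand side of \eqref{nblocks} may be multiplied by $e^{-cn^2}$ for a constant $c>0$.

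We assume (T1) from now on, so that $|G|\sim n$ and $m'\sim m$. In each remaining case we specify some further data, and then improve the bound $(m')^{q(n-m)}$ of \eqref{nblocks} by a factor.

{\em Part 2.} Suppose that (T2) fails for $c$. Specify $c$ and $\lambda_c$, in at most $n^{n+1}$ ways. From $\lambda_c$ we can select a set $R\subseteq G$ of size $\lfloor n/\log n\rfloor$ such that each $g\in R$ has a partner $g^*\in G\setminus R$ with $cg^*=cg$. For $g\in R$ and $h\in G\setminus R$,
$$
c(gh)=c(g^*h).
$$
Choose first the entries with both factors in $G\setminus R$. Then each such product $gh$ lies in a known fibre of $\lambda_c$. This fibre has at most $m-d$ elements in $M$, so $gh$ has at most $m'-d$ possible values. We gain the factor
$$
(1-d/m')^{|R|(|G|-|R|)}\leq\exp(-dn/2).
$$

{\em Part 3.} Suppose that (T3) fails. Specify $d$ elements $g$ which are not rich, together with the sets $gG\cap M$, in at most $n^d2^{md}=\exp(o(dn))$ ways. A product of one of these elements with one of the other $|G|-d$ elements of $G$ has at most $m/2+2s+1\leq 3m'/5$ possible values. We gain the factor $(3/5)^{d(|G|-d)}\leq\exp(-dn/3)$.

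{\em Part 4.} Suppose that (T4) fails for $\sigma$, and specify $\sigma$ in at most $n^n$ ways. At least $n/\log n$ elements $g\in G$ satisfy $\sigma g\in G\setminus\{g\}$. At least a third of them form a set $R$ disjoint from $\sigma R$. The entries on $\sigma R\times\sigma R$ are determined by those on $R\times R$, so we gain the factor $(m')^{-q(|R|)}\leq\exp(-n^{1.9})$.

Since $dn\geq n^{1.6}$, the gain in each case outweighs both the further data and the error term in \eqref{nblocks}.
\end{proof}

Call $c\in S$ a {\em near-identity} if $cx=x$ for all but at most $4n/\log n$ elements $x$. The row of a near-identity can be chosen in at most $2^nn^{4n/\log n}\leq e^{5n}$ ways. The same bound applies to a permutation moving at most $3n/\log n$ elements.

\begin{corollary}\label{conseq}
Let $S$ be a typical semigroup of large order $n$.

$(i)$ $|\Aut S|\leq e^{5n}$.

$(ii)$ If $c$ is not a near-identity, then no multiple of $c$ is a near-identity.

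$(iii)$ If $S$ has no near-identity, then $|S^2|\geq n/(6\log n)$, and every row is constant on all but at most $2d$ elements of $S^2$.
\end{corollary}

\begin{proof}
Part $(i)$ follows from (T4). Let $V$ be the set of elements of $G$ which are not rich, and let $c$ be any element which is not a near-identity. Then $c$ moves more than $3n/\log n$ elements of $G$. By \eqref{values} it sends them into $M\cup Y_c$, a set of at most $2n/\log n$ elements. So (T2) applies, and $\lambda_c$ is constant on all but fewer than $d$ elements of $M$.

If $cg=g$, then $c$ fixes $gG$ pointwise, so $|gG\cap M|\leq |cM|\leq d<m/2$ and $g$ is not rich. Therefore
\begin{equation}\label{small}
|cM|\leq d,\qquad cG\subseteq M\cup Y_c\cup V .
\end{equation}
In particular $|cS|\leq 2n/\log n$. The row of any multiple of $c$ takes its values in $cS$, which proves $(ii)$.

Now suppose that there is no near-identity, so that \eqref{small} holds for all $c$. If $g\in G$ is a product $ab$, then
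$$
gG=b(aG)\subseteq bM\cup bY_a\cup bV
$$
has at most $2d+2s<m/2$ elements. Hence $S^2\subseteq M\cup V$, and every row is constant on all but at most $2d$ elements of $S^2$. Finally, $|S^2|\geq m/2$ because a rich element exists.
\end{proof}

\section{The defect of a commutative semigroup}\label{s4}

Partition $S^2$ by putting two elements in the same class when they have the same row. The {\em defect} $w(S)$ is the number of elements of $S^2$ outside a largest class.

\begin{lemma}\label{defect}
A semigroup $S$ is $3$-nilpotent if and only if $w(S)=0$. In general, $|vS|\leq w(S)+1$ for every $v\in S^2$.
\end{lemma}

\begin{proof}
If $S$ is $3$-nilpotent, all elements of $S^2$ have the same constant row. Conversely, if $w(S)=0$, then $abc$ depends only on $c$. By commutativity it also depends only on $a$, so it is constant. For the last assertion, write $v=ab$. Then $vS\subseteq aS^2$, and $\lambda_a$ is constant on each class.
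\end{proof}

\begin{proposition}\label{large}
The number of typical semigroups of order $n$ with no near-identity and with defect at least two is at most $e^{O(n)}\,t(n-2)$.
\end{proposition}

\begin{proof}
For such a semigroup $S$, put
$$
D=S^2,\quad r=|D|,\quad A=S\setminus D,\quad w=w(S),\quad u=\min\{w,\lceil n^{0.7}\rceil\}.
$$
By Corollary \ref{conseq}$(iii)$, $r\geq2u$. We count the semigroups with a given value of $u$. The set $D$ can be chosen in at most $2^n$ ways.

{\em Part 1.} We choose the rows of the elements of $D$. If $w=u$, we choose a largest class and then $u+1$ rows. By Lemma \ref{defect}, each of these takes at most $u+1$ values. This gives at most
$$
2^n\big(n^{u+1}(u+1)^n\big)^{u+1}
$$
possibilities. If $w>u$, we choose instead the restriction of $\lambda_c$ to $D$ for every $c\in S$. By Corollary \ref{conseq}$(iii)$, this gives at most $n^{O(nd)}=n^{o(un)}$ possibilities. Altogether, the number of choices is $e^{O(n)}$ if $u\leq10$, and is at most $n^{0.77un}$ if $u\geq11$.

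{\em Part 2.} For $W\subseteq S$, call two elements $v,v'\in D$ {\em $W$-equivalent} if $cv=cv'$ for all $c\in W$. We claim that there is a set $W$ with $|W|\leq u$ whose equivalence classes all have at most $r-u$ elements.

Start with $W=\emptyset$. Since $r\geq2u$, at most one class has more than $r-u$ elements. If there is such a class, it has more than $r-w$ elements, so two of its members have different rows. Add to $W$ an element at which these rows differ. The largest class becomes smaller, so the process stops after at most $u$ steps. We choose such a set $W$, in at most $2^n$ ways. Its equivalence classes are known from Part 1.

{\em Part 3.} It remains to choose the products of two elements of $A$. At most $un$ of them have a factor in $W$, and each of these has at most $r$ possible values. Choose them first. Now let $a,b\in A\setminus W$ and $c\in W$. The element $ac\in D$ has already been chosen, and so has its row. Hence we know
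$$
(ab)c=(ac)b .
$$
This places $ab$ in a known $W$-equivalence class, leaving at most $r-u$ possible values. Since $|A|=(n-u)-(r-u)$, the number of choices in this part is at most
$$
(r-u)^{q(|A|)}\Big(\frac{r}{r-u}\Big)^{un}\leq 2^{un}\,t(n-u).
$$

{\em Part 4.} The values $2\leq u\leq10$ thus contribute at most $e^{O(n)}t(n-2)$. For $11\leq u\leq\lceil n^{0.7}\rceil$, Lemma \ref{num}$(iii)$ gives
$$
t(n-u)\leq t(n-2)\,n^{-(1-o(1))(u-2)n}\leq t(n-2)\,n^{-0.81un}.
$$
Each such $u$ contributes at most $t(n-2)\,n^{-0.03un}$, and these terms add up to at most $t(n-2)$.
\end{proof}

\section{Commutative semigroups of defect one}\label{s5}

A {\em frame} is a partition of the underlying set into three parts $A$, $Z$ and $\{z\}$, together with an element $\theta\in Z$. There are two ways of building semigroups on a frame.

\begin{example}[Type I]\label{ex1}{\em
Choose a nonempty set $L\subseteq A\cup\{z\}$. If $z\in L$ put $y=z$, and otherwise choose $y\in Z\setminus\{\theta\}$. Define a commutative multiplication as follows.
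\begin{itemize}
\item For $a,b\in L$, put $ab=z$ and $za=y$.
\item For $a,b\in A$ not both in $L$, let $ab$ be an arbitrary element of $Z$.
\item Let all other products be $\theta$.
\end{itemize}
Then $(ab)c$ equals $y$ if $a,b,c\in L$, and equals $\theta$ otherwise. So the multiplication is associative. The semigroup is nilpotent if and only if $z\notin L$, and it has no nontrivial subgroup.}
\end{example}

\begin{example}[Type II]\label{ex2}{\em
Let $Q$ be one of the two monoids of order two, the group or the semilattice. Choose a map $\chi$ from the underlying set to $Q$ such that $\chi$ is constant on $Z$, $\chi(\theta)$ is invertible, and $\chi(z)\neq\chi(\theta)$. Define a commutative multiplication as follows.
\begin{itemize}
\item For $a,b\in A$ with $\chi(a)\chi(b)=\chi(\theta)$, let $ab$ be an arbitrary element of $Z$.
\item In all other cases, let $ab$ be the element of $\{\theta,z\}$ whose image under $\chi$ is $\chi(a)\chi(b)$.
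\end{itemize}
Then $(ab)c$ is the element of $\{\theta,z\}$ with image $\chi(a)\chi(b)\chi(c)$. So the multiplication is associative, and $S^3=\{\theta,z\}$ is isomorphic to $Q$. The semigroup is not nilpotent, and it has a nontrivial subgroup if and only if $Q$ is the group.}
\end{example}

A {\em scheme} is a frame together with the data $(L,y)$ or $(Q,\chi)$. The semigroups obtained by choosing the arbitrary products are its {\em fillings}. Let $f$ be the number of unordered pairs in $A$ whose product is prescribed by the scheme; all these products equal $z$. With $\alpha=|A|$ and $\zeta=|Z|$, the scheme has $\zeta^{\,q(\alpha)-f}$ fillings.

\begin{proposition}\label{classif}
$(i)$ Every semigroup $S$ of defect one is a filling of a scheme with $S^2=Z\cup\{z\}$. If $|S^2|\geq3$, this scheme is unique.

$(ii)$ If the arbitrary products of a filling $S$ take all values in $Z$, then $S^2=Z\cup\{z\}$ and $S$ has defect one.
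\end{proposition}

\begin{proof}
$(i)$ Write $S^2=Z\cup\{z\}$, where the elements of $Z$ have a common row $\kappa\neq\lambda_z$, and put $A=S\setminus S^2$. If $|S^2|\geq3$, the set $Z$ is uniquely determined.

{\em Case 1: $\kappa$ is constant.} Let $\theta$ be its value. For $v\in Z$ and $x\in S$ we have $\theta x=v(vx)=\theta$. So $\theta$ is a zero and lies in $Z$. The set
$$
L=\{c\in S\mid zc\neq\theta\}
$$
is nonempty and disjoint from $Z$.

Suppose that $ab=z$ and $c\in L$. Then $(ac)b=zc\neq\theta$, so $ac=z$ and $b\in L$. By symmetry, both factors of any factorization of $z$ lie in $L$. Applying the same argument to the factorization $ca=z$ gives $cc'=z$ for all $c,c'\in L$. Since $z$ has a factorization, a product equals $z$ if and only if both its factors lie in $L$.

For $c,c'\in L$ we get $zc=c'c'c=zc'$. Call this common value $y$. If $z\in L$, then $y=z^2=z$. Otherwise $y\neq z$, so $y\in Z\setminus\{\theta\}$. Thus $S$ is of type I.

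{\em Case 2: $\kappa$ is not constant.} Fix $v\in Z$. If $vx$ and $vx'$ both lie in $Z$, then
$$
\kappa(x')=(vx)x'=(vx')x=\kappa(x).
$$
So $\kappa$ takes exactly two values, namely $z$ and one element $\theta\in Z$. Hence $I=\{\theta,z\}=\theta S$ is an ideal. Choose $p$ with $\theta p=z$, and let $\chi(x)$ be the restriction of $\lambda_x$ to $I$. The map $\chi$ is a homomorphism into the monoid of transformations of $I$.

If $x\theta=\theta$, then $xz=x\theta p=z$, so $\chi(x)$ is the identity. If $x\theta=z$, then $xz=zp$, which does not depend on $x$. Both cases occur, so $Q=\chi(S)$ is a monoid of order two. The map $\chi$ is constant on $Z$, and $\chi(S^2)=Q^2=Q$. Therefore $\chi(z)\neq\chi(\theta)$. Moreover $\chi(\theta)Q=\chi(I)=Q$, so $\chi(\theta)$ is invertible.

A product with a factor in $S^2$ lies in $I$, and any product equals $z$ exactly when its image is $\chi(z)$. Thus $S$ is of type II.

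In both cases the data of the scheme can be read from $\kappa$ and $\lambda_z$, which gives uniqueness.

$(ii)$ In both types $z$ is a product, and the elements of $Z$ have a common row. This row differs from $\lambda_z$ at the elements of $L$ in type I, and at $\theta$ in type II.
\end{proof}

\begin{proposition}\label{count1}
There are at most $e^{O(n)}\,t(n-1)$ semigroups of order $n$ and defect one. More precisely, after division by $n\,N(n-1)$, the number of those
\begin{itemize}
\item of type I with $z\notin L$ is $(1+o(1))\,n$, of which $O(\log^2n)$ comes from $|L|\neq1$;
\item of type I with $z\in L$ is $(2+o(1))\log n$, of which $O(1)$ comes from $|L|\neq2$;
\item of type II is $2+o(1)$ when $Q$ is the group, and $1+o(1)$ when $Q$ is the semilattice.
\end{itemize}
\end{proposition}

\begin{proof}
There are $e^{O(n)}$ schemes, and each has at most $\zeta^{\,q(n-1-\zeta)}\leq t(n-1)$ fillings. This proves the first assertion. By Lemma \ref{num}$(ii)$, for any fixed $\varepsilon>0$ the schemes with $|2\zeta(\log n)/n-1|\geq\varepsilon$ have $o(N(n-1))$ fillings in total. So we may assume that $\zeta\sim n/(2\log n)$ and $\alpha\sim n$. The sum of $\zeta^{\,q(\alpha)}$ over all frames is
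$$
\sum_\zeta n\binom{n-1}{\zeta}\zeta^{\,1+q(n-1-\zeta)}=n\,T(n-1)\sim n\,N(n-1).
$$
We therefore fix a frame and add the weights $\zeta^{-f}$ of its schemes.

For type I with $z\notin L$ and $|L|=j\geq1$, the total weight is
$$
\binom{\alpha}{j}(\zeta-1)\,\zeta^{-q(j)} .
$$
This is asymptotic to $n$ for $j=1$, and its sum over $j\geq2$ is $O(\log^2n)$.

For type I with $z\in L$ and $|L\cap A|=j\geq0$, the total weight is $\binom{\alpha}{j}\zeta^{-q(j)}$. This is $1$ for $j=0$, it is asymptotic to $2\log n$ for $j=1$, and its sum over $j\geq2$ is $o(1)$.

For type II, suppose first that $\chi$ is not constant on $A$. Then every $a\in A$ has a partner $b\in A$ with $\chi(a)\chi(b)\neq\chi(\theta)$, so $f\geq\alpha/2$. If instead $\chi$ has the constant value $\eta$ on $A$, then $f=q(\alpha)$ unless $\eta^2=\chi(\theta)$, in which case $f=0$. The equation $\eta^2=\chi(\theta)$ gives two schemes when $Q$ is the group and one when $Q$ is the semilattice. All other schemes of type II have total weight at most $2^{n+2}\zeta^{-\alpha/2}=o(1)$.

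By Proposition \ref{classif}$(i)$, these calculations give the upper bounds. The main terms come from schemes with $f\leq1$. For such a scheme, the proportion of fillings whose arbitrary products miss a value in $Z$ is at most $\zeta\exp(-(q(\alpha)-1)/\zeta)=o(1)$. By Proposition \ref{classif}, the other fillings have defect one and determine their schemes. This gives the lower bounds.
\end{proof}

\section{The asymptotic formulas}\label{s6}

We first show that the families found so far contain all but a negligible number of semigroups.

\begin{theorem}\label{structure}
With at most $e^{O(n)}\,t(n-2)$ exceptions, a semigroup of order $n$ is $3$-nilpotent, has defect one, or is obtained by adjoining an identity to a $3$-nilpotent semigroup.
\end{theorem}

\begin{proof}
By Proposition \ref{typical} and Lemma \ref{num}$(iii)$,
\begin{equation}\label{atyp}
\text{at most } t(n-2)/n! \text{ semigroups of order } n \text{ are not typical.}
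\end{equation}
In view of Proposition \ref{large}, it remains to treat typical semigroups whose set $E$ of near-identities has size $j\geq1$. By Corollary \ref{conseq}$(ii)$, the set $S\setminus E$ is an ideal or is empty. The semigroup $S$ is determined by $E$, the rows of its elements, and the multiplication on $S\setminus E$. With $C(0)=1$, there are thus at most $(ne^{5n})^j\,C(n-j)$ such semigroups. Using Proposition \ref{count1} as well, we obtain
\begin{equation}\label{rec}
C(n)\leq N(n)+e^{O(n)}\,t(n-1)+\sum_{j=1}^n(ne^{5n})^j\,C(n-j).
\end{equation}

{\em Part 1.} We show that $C(n)\leq K3^n\,t(n)$ for a constant $K$. Choose $n_0$ so large that, for $n\geq n_0$, Lemma \ref{num}$(iv)$ and \eqref{rec} hold, the first two terms on the right of \eqref{rec} add up to at most $\frac12 3^nt(n)$, and
$$
\sum_{j\geq1}\big(ne^{5n}n^{-n/3}\big)^j\leq\frac12 .
$$
Choose $K\geq1$ so that the claim holds for $n<n_0$. It then follows for all $n$ by induction from \eqref{rec}.

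{\em Part 2.} By Part 1 and Lemma \ref{num}$(iv)$ applied to $n-2$, the terms of \eqref{rec} with $j\geq2$ add up to at most $e^{O(n)}t(n-2)$. The term with $j=1$ is at most $e^{O(n)}t(n-1)$. Hence
\begin{equation}\label{first}
C(n)-N(n)\leq e^{O(n)}\,t(n-1).
\end{equation}

{\em Part 3.} Finally, suppose that $E=\{c\}$, and put $S'=S\setminus\{c\}$. By \eqref{first} applied to $n-1$, there are at most $e^{O(n)}t(n-2)$ such semigroups with $S'$ not $3$-nilpotent.

So let $S'$ be $3$-nilpotent, and suppose that $c$ is not an identity of $S$. Since $c^2$ is a near-identity, $c^2=c$. Thus $c$ moves an element of $S'$. As $S'$ is generated by $S'\setminus(S')^2$, the element $c$ moves some $x\in S'\setminus(S')^2$. The set $S''=S'\setminus\{x\}$ is a subsemigroup containing $cx$. For every $b\in S''$ fixed by $c$,
$$
xb=x(cb)=(cx)b,
$$
and this is a product in $S''$. Therefore $S$ is determined by $c$, $x$, $\lambda_c$, the semigroup $S''$, and the products of $x$ with the at most $4n/\log n$ elements moved by $c$. This leaves at most $e^{O(n)}C(n-2)\leq e^{O(n)}t(n-2)$ possibilities.
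\end{proof}

To pass to isomorphism classes, we need to control automorphisms.

\begin{proposition}\label{aut}
The sum of $|\Aut S|-1$ over the $3$-nilpotent semigroups of order $n$ is at most $e^{O(n)}\,t(n-1)$. Its sum over all other semigroups of order $n$ is at most $e^{O(n)}\,t(n-2)$.
\end{proposition}

\begin{proof}
By \eqref{atyp}, the semigroups which are not typical contribute at most $t(n-2)$. By Corollary \ref{conseq}$(i)$, it then suffices to bound the number of typical semigroups with an automorphism $\sigma\neq1$. The exceptions in Theorem \ref{structure} are already few enough.

Let $S$ have defect $w\in\{0,1\}$. Specify its scheme if $w=1$, or the sets $A=S\setminus S^2$ and $Z=S^2$ and the zero $\theta$ if $w=0$. Specify also $\sigma$. By (T4), there are $e^{O(n)}$ choices in all. We may assume that $\zeta=|Z|\geq2$, since for $\zeta=1$ these data determine $S$.

The automorphism $\sigma$ preserves $A$. It fixes $\theta$, and also $z$ and $y$ when these are present, because they are determined by the multiplication. Every other element of $S^2$ is a product of two elements of $A$. Hence $\sigma$ moves some $a\in A$. For each $b\in A$ fixed by $\sigma$,
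$$
ab=\sigma^{-1}\big(\sigma(a)\,b\big),\qquad \sigma(a),\,b\in A\setminus\{a\}.
$$
So $S$ is determined by the products of two elements of $A\setminus\{a\}$, together with at most $3n/\log n$ further products. The number of possibilities is at most
$$
e^{O(n)}\,\zeta^{\,q(|A|-1)}\leq e^{O(n)}\,t(n-1-w).
$$
This proves the first assertion and settles the case of defect one.

Adjoining an identity does not change the automorphism group. So the last family of Theorem \ref{structure} is covered by the first assertion for order $n-1$.
\end{proof}

\begin{theorem}[Enumeration of finite commutative semigroups]\label{main}
As $n\to\infty$,
$$
C(n)\sim N(n)\sim\sum_{m=1}^{n}\binom{n}{m}\,m^{1+\binom{n-m+1}{2}} .
$$
Moreover, among the commutative semigroups of order $n$:

$(i)$ The number which are not $3$-nilpotent is asymptotic to $n^2N(n-1)$. Almost all of these have a zero and exactly one triple of elements with nonzero product, and this triple has the form $(a,a,a)$.

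$(ii)$ The number which are not nilpotent is asymptotic to $2n(\log n)\,N(n-1)$. Almost all of these are of type I with $L=\{a,a^2\}$, where $a\neq a^2=a^3$.

$(iii)$ The number with a nontrivial subgroup is asymptotic to $2n\,N(n-1)$. In almost all of these, $S^3$ is a group of order two.

$(iv)$ The number of monoids is asymptotic to $n\,N(n-1)$. Almost all of these are obtained by adjoining an identity to a $3$-nilpotent semigroup.

All these statements hold for isomorphism classes, with the numbers divided by $n!$.
\end{theorem}

\begin{proof}
By Lemma \ref{num}$(iii)$ and Proposition \ref{nil},
\begin{equation}\label{negl}
e^{O(n)}\,t(n-1)=o(N(n)),\qquad e^{O(n)}\,t(n-2)=o(N(n-1)).
\end{equation}
The first formula follows from \eqref{first} and Proposition \ref{nil}.

By Theorem \ref{structure} and \eqref{negl}, in $(i)$--$(iv)$ we need only count the semigroups of defect one and those obtained by adjoining an identity to a $3$-nilpotent semigroup. There are exactly $n\,N(n-1)$ of the latter, and they have no nontrivial subgroup. The former are counted in Proposition \ref{count1}. They are not monoids when $n\geq3$, because distinct elements of a monoid have distinct rows, so that its defect is $n-1$. Statements $(i)$--$(iv)$ now follow from the descriptions in Examples \ref{ex1} and \ref{ex2}.

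If a family $\mathcal F$ of semigroups of order $n$ is closed under isomorphism, its number of isomorphism classes is
$$
\frac1{n!}\sum_{S\in\mathcal F}|\Aut S| .
$$
By Proposition \ref{aut} and \eqref{negl}, this is $(|\mathcal F|+o(N(n)))/n!$. If no member of $\mathcal F$ is $3$-nilpotent, it is $(|\mathcal F|+o(N(n-1)))/n!$. This proves the last assertion.
\end{proof}

Since $\nu(n-1)\sim N(n-1)/(n-1)!$, Theorem \ref{main} gives the four formulas listed in the introduction. Combining it with Lemma \ref{num}, we also obtain the following.

\begin{corollary}
Whether commutative semigroups of order $n$ are counted as tables or up to isomorphism, the logarithm of their number is
$$
\frac{n^2}{2}\big(\log n-\log\log n-\log2-1+o(1)\big),
$$
and the proportion of those which are not $3$-nilpotent is $n^{-(1+o(1))n}$.
\end{corollary}

\begin{remark}{\em
By \eqref{ratio}, $N(n)/N(n-1)\leq e^{O(n)}(n/\log n)^n=o(n!)$. So the proportion of tables which are not $3$-nilpotent is indeed much larger than $1/n!$. This is why Proposition \ref{aut} is needed for the exceptions as well as for the $3$-nilpotent semigroups.}
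\end{remark}

\begin{remark}{\em
Every finite commutative semigroup is a group coextension of a group-free one, and such coextensions are classified by commutative semigroup cohomology \cite[Chapters V and XII]{grillet}. Theorem \ref{main}$(iii)$ counts the semigroups for which the groups in this description are not all trivial. Up to isomorphism, there are asymptotically twice as many of them as there are commutative monoids of the same order.}
\end{remark}

\end{document}
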